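\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{tve}{Proposition}[section]
\newtheorem{nas}{Corollary}[section]
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eop}{\hfill$\square$\medskip}

\title{\bf Classical multiples, weak $R$-operators and commuting Lax flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dubrovin and Skrypnyk obtained two commuting sets of hamiltonians, with $\g$-valued $U$-$V$ pairs, from a solution $R$ of the modified Yang--Baxter equation on a Lie algebra $\g$. We replace this equation by a weaker one that is necessary as well as sufficient. Let $\g$ be a simple Lie algebra of rank at least two, or its loop algebra with a banded operator $R$. We prove that the Lax flows defined by $R$ satisfy the zero-curvature equations if and only if $R$ comes from a factorization of an algebra $\g[t]/p\,\g[t]$. The classical double is the case $p=t^2-1$. For simple $\g$ it suffices that two of the flows commute. Every such $R$ yields commuting hamiltonians on $\g^*$ and its extensions. We construct examples with any number of mutually commuting sets which are neither classical $R$-operators nor Nijenhuis operators.
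\end{abstract}

\section{Introduction}
Zero-curvature equations
$$
\partial_2U-\partial_1V+[U,V]=0
$$
with values in a Lie algebra $\g$ can be obtained as consistency conditions for pairs of Lax flows \cite{FNR}. The usual source of such flows is a linear operator $R$ on $\g$, which assigns to each Casimir function $I$ the equation
\begin{equation}\label{lax}
\dot L=[R\nabla I(L),L].
\end{equation}
If $R$ solves the modified Yang--Baxter equation, any two of the elements $R\nabla I(L)$ form a $U$-$V$ pair \cite{ST}.

Skrypnyk \cite{Skr} attached to such an operator two commuting sets of hamiltonians on $\g^*$. One generates the positive flows of a hierarchy and the other its negative flows. Dubrovin and Skrypnyk \cite{DS} explained these two sets by a factorization of the classical double $\g\oplus\g$ into the diagonal and a complementary subalgebra. This let them carry the hamiltonians and the $U$-$V$ pairs over to extensions of $\g$.

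The modified Yang--Baxter equation is, however, only a sufficient condition, both there and in other treatments of zero curvature such as \cite{BS}, \cite{AC}. A second sufficient condition is due to Golubchik and Sokolov \cite{GS1}, \cite{GS2}. They solved the quadratic equation (\ref{lax}) for a Nijenhuis operator $R$ by a factorization in a quotient of the current algebra $\g[t]$. Recent constructions of commuting functions \cite{AMS}, \cite{PY} likewise start from a given decomposition or from a special class of operators. We know of no earlier description of all the operators for which the scheme works.

In this paper we give such a description for simple Lie algebras of rank at least two, and for banded operators on their loop algebras. The condition is that
$$
R([RX,Y]+[X,RY])-[RX,RY]
$$
be \emph{some} linear function of $[X,Y]$. Our main result, Theorem \ref{main}, says that this condition is equivalent to zero curvature. It also says that the condition forces $R$ to come from a factorization of a \emph{classical multiple} $\g[t]/p\,\g[t]$. The double and the algebras of \cite{GS1} are special cases. For simple $\g$ the same conclusion follows if $\dot L=[RL,L]$ commutes with just one independent flow (\ref{lax}). The restriction on the rank cannot be removed.

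Once the factorization is known to exist, the $R$-matrix argument extends the commuting hamiltonians and zero-curvature equations of \cite{DS} to all these operators. If $p$ has $m$ simple constant roots, there are $m$ commuting sets in place of two. Every $m\ge3$ occurs, with operators covered by neither \cite{DS} nor \cite{GS1}.

The proof uses the fact that $t\g[t]$ has a quadratic presentation when $\g\neq sl(2)$ is simple. This follows from work of Garland and Lepowsky \cite{GL}, and was proved directly by Larsson \cite{Lar} and Zusmanovich \cite{Zus}. For loop algebras the presentation gives a central extension, and we remove the centre by a growth estimate.

The second section fixes the notation. The third section contains the main theorem and its proof. The fourth section treats the hamiltonians, the negative flows and the examples.

\section{Definitions and notations}
\subsection{Weak $R$-operators}
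All Lie algebras are complex. For linear operators $P,S$ on $\g$ put
$$
Q(P,S)(X,Y)=P[X,SY]+S[PX,Y]-[PX,SY],\qquad B_R=Q(R,R).
$$
Let $\cK(\g)\subset\Lambda^2\g$ be the kernel of the bracket. We call $R$ a \emph{weak $R$-operator} if $B_R$ vanishes on $\cK(\g)$, that is, if
\begin{equation}\label{weak}
B_R(X,Y)=N[X,Y],\qquad X,Y\in\g,
\end{equation}
for some linear operator $N$. The modified Yang--Baxter equation is the case $N=\mathrm{Id}$. Nijenhuis operators are the case $N=R^2$.

\subsection{Classical multiples}
A \emph{factorization} of $\g[t]$ is a subalgebra $W$ such that $\g[t]=\g\oplus W$ as vector spaces. Let $\rho$ be the projection onto $\g$ along $W$, and put $R_kX=\rho(Xt^k)$. We say that $W$ \emph{induces} the operator $R=R_1$. Closedness of $W$ under the bracket means that
\begin{equation}\label{rho}
\rho[x,y]=\rho[x,\rho y]+\rho[\rho x,y]-[\rho x,\rho y].
\end{equation}
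Equivalently, $Q(R_i,R_j)(X,Y)=R_{i+j}[X,Y]$. In particular, $R$ satisfies (\ref{weak}) with $N=R_2$.

If $W\supset p\,\g[t]$ for a nonzero polynomial $p$, the factorization descends to the \emph{classical multiple} $\mathcal G_p=\g[t]/p\,\g[t]$.

{\it Remark 1.} Let $R$ solve the modified Yang--Baxter equation, and put $R_\pm=R\pm\mathrm{Id}$. Evaluation at $t=\pm1$ identifies $\mathcal G_{t^2-1}$ with $\g\oplus\g$. The subalgebra $\{(R_-X,R_+X)\}$ used in \cite{DS} then induces $R$. A Nijenhuis operator is induced by $W=(t-R)\g[t]$ \cite{GS1}, \cite{GS2}.

\subsection{Invariant functions and Lax flows}
Let $\fa$ be a simple Lie algebra of dimension $d$ and rank $r\ge2$, with Killing form $(\ ,\ )$. Unless stated otherwise,
$$
\g=\fa\otimes A,\qquad A=\CC\quad\text{or}\quad A=\CC[\lambda,\lambda^{-1}].
$$
Let $\langle X,Y\rangle$ be the constant term of $(X,Y)\in A$. This form identifies $\g$ with its graded dual $\g^*$. A linear map is \emph{banded} if it changes the degree in $\lambda$ by a bounded amount. For $A=\CC$ every map is banded.

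Let $I$ be an invariant polynomial on $\fa$ and let $f\in A$. The constant term of $fI(L)$ is a Casimir function with gradient $X=f\nabla I(L)$. Two such gradients $X,Y$ commute. They define the flows $\partial_XL=[RX,L]$ and $\partial_YL=[RY,L]$. Since gradients are equivariant, $\partial_XY=[RX,Y]$. Therefore
\begin{equation}\label{curv}
\partial_X(RY)-\partial_Y(RX)-[RX,RY]=B_R(X,Y),\qquad
[\partial_X,\partial_Y]L=[B_R(X,Y),L].
\end{equation}
The pair $(X,Y)$ has \emph{zero curvature} if the first expression vanishes for all $L\in\g$.

We use three classical facts. The letter $\h$ denotes a Cartan subalgebra of $\fa$.

\medskip
\noindent{\bf (F1)} Let $I_1=\frac12(L,L),I_2,\dots,I_r$ be homogeneous generators of the invariants, so that $\deg I_j\ge3$ for $j\ge2$. Their gradients form a basis of the centralizer of every regular $L$ \cite{K63}. The nonregular elements have codimension three. Hence every polynomial map $F:\fa\to\fa$ with $[F(L),L]=0$ equals $\sum p_j\nabla I_j$ with polynomial $p_j$. In particular, a linear such $F$ is scalar.

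\medskip
\noindent{\bf (F2)} The space $\cK(\fa)$ is spanned by the $X\wedge Y$ with $[X,Y]=0$ \cite{K65}. By \cite{Ri} it is therefore spanned by the subspaces $\Lambda^2\h$. It is irreducible in types $B_2$ and $G_2$. For $sl(3)$ it is generated as a module by $E_{13}\wedge E_{12}$ and $E_{13}\wedge E_{23}$.

\medskip
\noindent{\bf (F3)} The Weyl group acts irreducibly on $\Lambda^2\h$ (Steinberg; see \cite[Ch.~V, \S2, Exercise 3]{Bou}).

\section{Classical multiples and commuting flows}
\begin{teo}\label{main}
Let $R$ be a banded operator on $\g=\fa\otimes A$. Fix an invariant polynomial $I$ on $\fa$ with $L\wedge\nabla I(L)\not\equiv0$. The following conditions are equivalent.

(i) Every pair of Casimir gradients has zero curvature.

(ii) The pairs $(fL,L)$ and $(fL,\nabla I(L))$ have zero curvature for all $f\in A$.

(iii) $R$ is a weak $R$-operator.

(iv) $R$ is induced by a factorization $W$ that contains $p\,\g[t]$ for some nonzero $p\in A[t]$.

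\noindent The factorization inducing $R$ is unique. For $\g=\fa$ these conditions are also equivalent to the following one.

(v) The flows $\dot L=[RL,L]$ and $\dot L=[R\nabla I(L),L]$ commute.
\end{teo}

Formulas (\ref{rho}) and (\ref{curv}) give $(iv)\Rightarrow(iii)\Rightarrow(i)\Rightarrow(ii)$ and $(i)\Rightarrow(v)$. The remaining implications are proved in the next four subsections.

\subsection{Zero curvature and the weak equation}
{\it Proof of $(ii)\Rightarrow(iii)$.} The elements $L\wedge\nabla I(L)$ with $L\in\h$ span a nonzero Weyl submodule of $\Lambda^2\h$. By (F3),
\begin{equation}\label{span}
\mathrm{Span}\{L\wedge\nabla I(L):L\in\h\}=\Lambda^2\h .
\end{equation}
Polarization of $B_R(fL,L)=0$ gives $B_R(fX,Y)=B_R(X,fY)$ for all $X,Y\in\g$. For $X,Y\in\fa$ we thus have $B_R(fX,gY)=\beta_{fg}(X,Y)$, where $\beta_f(X,Y)=B_R(fX,Y)$ is skew-symmetric.

By $(ii)$, (\ref{span}) and (F2), the map $\beta_f$ vanishes on $\cK(\fa)$. So $\beta_f(X,Y)=N_f[X,Y]$ with $N_f$ linear in $f$. Then (\ref{weak}) holds with $N(fZ)=N_fZ$. \eop

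\subsection{The universal multiple}
For the moment let $\g$ be any Lie algebra. Let $F$ be the free Lie algebra on a copy $\g t$ of the adjoint module, and grade $\mathfrak F=\g\ltimes F$ by the degree in $t$. Then $\mathfrak F_2=\Lambda^2\g$. Let $\fU$ be the quotient of $\mathfrak F$ by the ideal generated by $\cK(\g)\subset\mathfrak F_2$.

\begin{tve}\label{univ}
If $R$ is a weak $R$-operator, there is a unique subalgebra $\widetilde W\subset\fU$ which is complementary to $\g$ and contains all the elements $Xt-RX$.
\end{tve}

{\it Proof.} Define a homomorphism $\sigma:F\to\mathfrak F$ by $\sigma(Xt)=Xt-RX$, and let $W'$ be its image. For homogeneous $x$, the element $\sigma(x)-x$ has lower degree than $x$. Hence $\mathfrak F=\g\oplus W'$.

Take $\kappa=\sum X_i\wedge Y_i\in\cK(\g)$ and put $Z=\sum([RX_i,Y_i]+[X_i,RY_i])$. Expanding the brackets gives
$$
\sigma(\kappa+Zt)=\kappa-\sum B_R(X_i,Y_i)=\kappa .
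$$
So the $\g$-module $\cK(\g)$ lies in $W'$. By the Poincar\'e--Birkhoff--Witt theorem, the ideal it generates is
$$
U(W')U(\g)\,\cK(\g)=U(W')\,\cK(\g)\subset W'.
$$
Thus the image $\widetilde W$ of $W'$ in $\fU$ is complementary to $\g$. Any other subalgebra with the stated properties contains $\widetilde W$, and so equals it. \eop

We now compute $\fU$ for $\g=\fa\otimes A$. The next two lemmas are versions of statements in \cite{Zus}, and we prove them in the form we need.

\begin{lem}\label{cyc}
Let $\varphi$ be a bilinear form on $\fa$ such that
$$\varphi([X,Y],Z)+\varphi([Y,Z],X)+\varphi([Z,X],Y)=0.$$
Then $\varphi(X,Y)=\ell([X,Y])$ for some $\ell\in\fa^*$.
\end{lem}

{\it Proof.} The solutions form an $\fa$-module $\Phi$. It contains the submodule $\Phi_0$ of forms $\ell([X,Y])$. We first show that any $\varphi\in\Phi$ supported on pairs of total weight $\mu\neq0$ lies in $\Phi_0$.

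For $H,H'\in\h$, the triple $(H,H',e_\alpha)$ shows that $\varphi(e_\alpha,\cdot)|_\h$ is proportional to $\alpha$. Subtracting an element of $\Phi_0$ of the same weight, we may assume $\varphi(\fa,\h)=0$. The triple $(e_\alpha,e_\beta,H)$ now gives
$$\alpha(H)\varphi(e_\alpha,e_\beta)=\beta(H)\varphi(e_\beta,e_\alpha).$$
Since $\mu\ne0$, it follows that $\varphi(e_\alpha,e_\beta)=0$ whenever $\alpha\ne\beta$.

The only values left are $\varphi(H,e_\alpha)$ if $\mu=\alpha$, and $\varphi(e_\alpha,e_\alpha)$ if $\mu=2\alpha$. In both cases $\varphi(\cdot,e_\beta)=0$ for $\beta\neq\alpha$. Hence $\varphi([e_\beta,e_\delta],e_\alpha)=0$ for $\beta,\delta\ne\alpha$. As $r\ge2$, the root $\alpha$ is a sum of two other roots, so the span of these brackets contains $\h$ and $e_\alpha$. Therefore $\varphi=0$.

Thus $\Phi/\Phi_0$ is a trivial module. By complete reducibility, $\Phi$ is the sum of $\Phi_0$ and a space of invariant forms. The Killing form is not a solution, so $\Phi=\Phi_0$. \eop

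Put $\fm=tA[t]$, and let $e_i,e^i$ be dual bases of $\fa$.

\begin{lem}\label{coc}
Let $\beta$ be a vector-valued skew-symmetric bilinear map, defined on pairs of homogeneous elements of $\fa\otimes\fm$ of total $t$-degree $n\ge3$. Suppose that the cyclic sum of $\beta([x,y],z)$ vanishes. Then there is a linear map $\ell$ on $\g t^n$ such that
$$
\beta(Xu,Yv)=\ell([X,Y]uv)+(X,Y)\gamma(u,v),\qquad
\gamma(u,v)=\frac1d\sum_i\beta(e_iu,e^iv).
$$
\end{lem}

{\it Proof.} Let $\fa$ act on the arguments of $\beta$. The invariant component of $\beta$ is $(X,Y)\gamma(u,v)$, and it satisfies the same cyclic identity. Subtracting it, we may assume $\gamma=0$.

The triple $(Xu,Xv,Zw)$ shows that
$$\beta(Uvw,Xu)-\beta(Uuw,Xv)$$
vanishes for $U\in[X,\fa]$. Write a scalar component of this difference as $(U,TX)$. Then $[TX,X]=0$ for all $X$, so $T$ is scalar by (F1). Since $\gamma=0$, we get $T=0$.

Hence $\beta(Uvw,Xu)$ is symmetric in $u,v,w$. For fixed $u,v,w$ the cyclic identity is now that of Lemma \ref{cyc}, so
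$$\beta(Uvw,Xu)=\ell_{u,v,w}([U,X]).$$
The map $\ell_{u,v,w}$ is symmetric in its indices and depends only on $u$ and $vw$. Therefore
$$\ell_{u,v,w}=\ell_{u,t,vw/t}=\ell_{t,t,uvw/t^2}$$
depends only on $uvw$. As $n\ge3$, one of the two arguments of $\beta$ always has degree at least two. Skew-symmetry then gives the formula for all pairs. \eop

\begin{tve}\label{cent}
There is a decomposition $\fU=\g[t]\oplus C$, compatible with the degrees in $t$ and $\lambda$, in which $C$ is central and
\begin{equation}\label{ext}
[Xu,Yv]=[X,Y]uv+(X,Y)\gamma(u,v),\qquad X,Y\in\fa,\quad u,v\in A[t].
\end{equation}
The values of $\gamma$ span $C$, and $C_n=0$ for $n\le2$.
\end{tve}

{\it Proof.} Let $C$ be the kernel of the natural surjection $\fU\to\g[t]$. By construction $C_n=0$ for $n\le2$. We prove the following by induction on $n$:
\begin{itemize}
\item $\g t^n$ has an $\fa$-equivariant lift to $\fU_n$;
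\item (\ref{ext}) holds for $u,v\in\fm$ of total degree $n$, and the elements $\gamma(u,v)$ are $\fa$-invariant and span $C_n$.
\end{itemize}
Suppose this is known in all degrees $j<n$, where $n\ge3$. Choose $X,Z\in\h$ with $(X,X)=1$, $(X,Z)=0$ and $Z\ne0$. Let $u,v\in\fm$ have total degree $j<n$, and let $w\in At$. Then $\gamma(u,v)=[Xu,Xv]$, and both $Xu$ and $Xv$ commute with $Zw$. So $[\gamma(u,v),Zw]=0$. Since $\gamma(u,v)$ is invariant and $\fa$ is simple, this holds for every $Z\in\fa$. Thus $C_j$ commutes with $\fU_1$, and hence with all $\fU_i$, $i\ge1$.

By the Jacobi identity, the bracket of two lifts of total degree $n$ now satisfies the hypothesis of Lemma \ref{coc}. The resulting map $\ell$ is an equivariant lift of $\g t^n$. The elements $\gamma(u,v)$ are invariant, and they span $C_n$ because $\fU_n=[\fU_1,\fU_{n-1}]$. This completes the induction.

The annihilator of $C$ in $\g$ is an ideal containing $\fa$, so it is all of $\g$. Hence $C$ is central. If $u$ or $v$ has degree zero, (\ref{ext}) follows from equivariance. The equivariant lifts are unique, so they respect the degree in $\lambda$. \eop

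\subsection{Removal of the centre and the polynomial $p$}
\begin{lem}\label{hank}
Let $\Bbbk\supset\CC$ be a field and let $\cL$ be a $\Bbbk$-linear functional on $\fa\otimes\Bbbk[t]$. Suppose that the form $\cL([x,y])$ has rank at most $b$. Then $\cL$ vanishes on $\fa\otimes p\,\Bbbk[t]$ for some monic $p$ of degree at most $bd$.
\end{lem}

{\it Proof.} For $Z=[X,Y]$, the form $\cL(Zuv)$ on $\Bbbk[t]$ has rank at most $b$. Its kernel is therefore an ideal of codimension at most $b$. Intersect these ideals over a basis of $\fa$ that consists of commutators. \eop

{\it Proof of $(iii)\Rightarrow(iv)$ and of uniqueness.} Let $\rho:\fU\to\g$ be the projection along $\widetilde W$. It satisfies (\ref{rho}), so by induction it is banded on each $\fU_n$. Fix $L\in\g$ and put
$$
\cL(x)=\langle L,\rho x\rangle,\qquad \Omega(x,y)=\cL([x,y]),\qquad c=\cL\circ\gamma .
$$
The subalgebra $\widetilde W$ is isotropic for $\Omega$.

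The Jacobi identity gives $c(u,vw)=c(uv,w)+c(uw,v)$. As in \cite{Kas}, this derivation property implies
$$
c(u,v)=\psi_1(u\,\lambda\partial_\lambda v)+\psi_2(u\,\partial_tv),\qquad
\psi_1(u)=c(u/\lambda,\lambda),\quad\psi_2(u)=c(u,t).
$$
For $A=\CC$ the first term is absent. We have $c(1,v)=-c(v,1)=0$, and $\partial_t$ is surjective. So $\psi_1=0$ implies $c=0$.

Suppose first that $A=\CC$. Then $c=0$ for every $L$, so $C\subset\widetilde W$, and $W=\widetilde W/C$ is a factorization inducing $R$. It has codimension $d$, so $\Omega$ has rank at most $2d$. Lemma \ref{hank}, applied as $L$ runs over a basis, gives $p$.

Now let $A=\CC[\lambda,\lambda^{-1}]$. Fix $n$ and put $V=\bigoplus_{i=0}^n\g t^i$. Let $V_j\subset V$ be spanned by the elements whose $\lambda$-degree lies between $-j$ and $j$. The isotropic subspace $\widetilde W\cap V_j$ has codimension $\dim\rho(V_j)\le2jd+O(1)$ in $V_j$. Hence
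\begin{equation}\label{growth}
\mathrm{rank}\,\Omega|_{V_j}\le4jd+O(1),\qquad j\to\infty .
\end{equation}
On each $\fU_k$ the functional $\cL$ is supported in finitely many $\lambda$-degrees. In particular, $\psi_1(ft^k)$ is the constant term of $\phi_kf$ for some $\phi_k\in A$. By (\ref{ext}), for $x,y\in V$ we can write
$$
\Omega(x,y)=\sum_{i=0}^n\langle x_i,(\mathcal Dy)_i\rangle,\qquad
\mathcal D=H_1\lambda\partial_\lambda+H_0 .
$$
Here $H_0$ and $H_1$ are matrices over $A$, and $H_1$ has the blocks $\phi_{i+k}\,\mathrm{Id}$, $0\le i,k\le n$. For some constant $j_0$ we have $\mathcal DV_{j-j_0}\subset V_j$. The pairing is nondegenerate on $V_j$, so
\begin{equation}\label{lower}
\mathrm{rank}\,\Omega|_{V_j}\ge\dim\mathcal DV_{j-j_0}.
\end{equation}

Assume $\psi_1\ne0$, and take the least $n$ with $\phi_n\neq0$. Then $n\ge3$ and $\det H_1=\pm\phi_n^{(n+1)d}\ne0$. The differential operator $\mathcal D$ therefore has a finite-dimensional kernel. The right-hand side of (\ref{lower}) equals $2j(n+1)d+O(1)$, which contradicts (\ref{growth}). Hence $c=0$ for every $L$, and again $W=\widetilde W/C$ is a factorization inducing $R$.

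It remains to find $p$. Now $\mathcal D=H_0$ for every $n$. Let $b$ be the rank of $H_0$ over $\Bbbk=\CC(\lambda)$. Restricting to $b$ independent columns in (\ref{lower}) gives the lower bound $2jb+O(1)$. By (\ref{growth}), $b\le2d$.

Put $L_k=R_k^*L$, which lies in $\g$ because $R_k$ is banded. The matrix $H_0$ represents the form of Lemma \ref{hank} for the $\Bbbk$-linear functional $Xt^k\mapsto(L_k,X)$. By that lemma, $\sum_kL_kz^{-k-1}$ is a rational function of $z$ over $\Bbbk$. Its least common denominator $p_L$ has degree at most $2d^2$.

Choose $L$ with $\deg p_L$ maximal. For any $L'$, and all but finitely many $\epsilon\in\CC$, the polynomial $p_{L+\epsilon L'}$ is the least common multiple of $p_L$ and $p_{L'}$. So every $p_{L'}$ divides $p_L$. Clearing the denominators in $\lambda$, we obtain a nonzero $p\in A[t]$ with $\rho(p\,\g[t])=0$.

Finally, in both cases, any factorization inducing $R$ contains the generators $Xt-RX$ of $W$. It therefore equals $W$. \eop

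\subsection{One pair of commuting flows}
{\it Proof of $(v)\Rightarrow(iii)$.} Here $\g=\fa$. We first determine $B_R$ up to one linear form, and then show that this form vanishes.

\medskip
{\it Step 1. There are $N$ and $\chi\in\fa^*$ such that}
\begin{equation}\label{chi}
B_R(X,Y)=N[X,Y]+\chi(X)Y-\chi(Y)X .
\end{equation}
By (\ref{curv}) and (\ref{span}), every Cartan subalgebra $\h$ is closed under $B_R$. So is each root hyperplane, because $\ker\alpha=\h\cap e^{\mathrm{ad}\,e_\alpha}\h$.

Let $\varpi$ be a Weyl conjugate of the fundamental coweight of an end node of the Dynkin diagram. The roots vanishing on $\varpi$ form an irreducible root system that spans $(\h/\CC\varpi)^*$. Each of them is an eigenvector of the transpose of the operator $B_R(\varpi,\cdot)$ on $\h/\CC\varpi$. Two such roots whose sum is a root must have the same eigenvalue. Hence this operator is a scalar $c_\varpi$.

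Choose a basis of $\h$ among these $\varpi$, and define $\chi_\h\in\h^*$ by $\chi_\h(\varpi)=c_\varpi$ on this basis. Then
$$B_R(X,Y)=\chi_\h(X)Y-\chi_\h(Y)X$$
holds for pairs of basis vectors, and so on all of $\h$.

For regular $L\in\h$, the number $\chi_\h(L)$ is the coefficient of $\nabla I_2$ in $B_R(L,\nabla I_2(L))$. By (F1) this coefficient is a polynomial $\chi$ on $\fa$. It is homogeneous of degree one, hence linear. Now (F2) gives (\ref{chi}).

\medskip
{\it Step 2. Vector fields.} Let $G$ be the adjoint group, and write $X^g=\mathrm{Ad}_gX$. For an operator $P$ let $v_{P,X}$ be the vector field $\dot gg^{-1}=P(X^g)$. As in (\ref{curv}), the commutator $[v_{P,X},v_{S,Y}]$ is the field $\dot gg^{-1}=Q(P,S)(X^g,Y^g)$.

Let $s$ be the coordinate on the second factor of $G\times\CC$. Put
$$
D=\partial_s,\qquad\eta_X=v_{\mathrm{Id},X},\qquad\xi_X=v_{R+s,X}-\chi(X^g)D,
$$
and let $\omega(X,Y)=\chi([RX,Y]+[X,RY])$. Then
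$$
[\eta_X,\eta_Y]=\eta_{[X,Y]},\quad[\eta_X,\xi_Y]=\xi_{[X,Y]},\quad[D,\eta_X]=0,\quad[D,\xi_X]=\eta_X .
$$
In the commutator of two fields $\xi$, the last two terms of (\ref{chi}) cancel against the derivatives in $s$. This leaves
\begin{equation}\label{xi}
[\xi_X,\xi_Y]=v_{N+2sR+s^2,\,[X,Y]}-\bigl(\omega(X^g,Y^g)+2s\chi([X,Y]^g)\bigr)D .
\end{equation}

\medskip
{\it Step 3. The form $\omega$ vanishes on $\cK(\fa)$.} Let $X,Y,Z$ be linearly independent and commute pairwise. Modulo $D$, the Jacobi identity for $\xi_X,\xi_Y,\xi_Z$ reads
$$
\omega(X^g,Y^g)\eta_Z+\omega(Y^g,Z^g)\eta_X+\omega(Z^g,X^g)\eta_Y=0 .
$$
So $\omega(X^g,Y^g)=0$ for all $g$. By (F2) this proves the claim for $r\ge3$. It also proves it for $B_2$ and $G_2$, which contain three-dimensional abelian subalgebras.

Let $\fa=sl(3)$ and suppose the claim fails. After an outer automorphism we may assume $f=-\omega(E_{13}^g,E_{12}^g)\not\equiv0$. Put $H=\frac13\mathrm{diag}(1,1,-2)$, and write $\xi_{ij},\eta_{ij}$ for the fields of $E_{ij}$. By (\ref{xi}) there are functions $f_1,f_2,f_3$ with
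\begin{gather*}
[\xi_{13},\xi_{12}]=fD,\qquad[\xi_{13},\xi_{23}]=f_1D,\qquad[\xi_{12},\xi_H]=f_2D,\\
\zeta:=[\xi_{12},\xi_{23}]=[\xi_H,\xi_{13}]+f_3D .
\end{gather*}
Modulo $D$, the two expressions for $\zeta$ give
$$
[\xi_{13},\zeta]\equiv f\eta_{23}-f_1\eta_{12},\qquad
[\xi_{12},\zeta]\equiv f_2\eta_{13}+f\eta_H-f_3\eta_{12}.
$$
Let $\mathcal M$ be the module over functions spanned by $D,\eta_{12},\eta_{13},\eta_{23},\eta_H$. Modulo $\mathcal M$,
$$
[\xi_{12},[\xi_{13},\zeta]]\equiv f\xi_{13},\quad
[\xi_{13},[\xi_{12},\zeta]]\equiv-f\xi_{13},\quad
[[\xi_{13},\xi_{12}],\zeta]\equiv2f\xi_{13}.
$$
The Jacobi identity now yields $4f\xi_{13}\in\mathcal M$.

Put $\mathfrak p=\mathrm{Span}(E_{13},E_{23})$ and $\mathfrak q=\mathfrak p+\CC H$. The set where $f\neq0$ is dense. So every conjugate $R'=\mathrm{Ad}_g^{-1}R\,\mathrm{Ad}_g$ satisfies $R'E_{13}\in\mathfrak q+\CC E_{12}$.

The upper left $SL(2)$ preserves $\mathfrak q$ and is transitive on $\mathfrak p\setminus0$. Hence $R'\mathfrak p\subset\mathfrak q\oplus sl(2)$. Identify $sl(2)$ with $S^2\mathfrak p$. The $sl(2)$-component $T$ of $R'|_{\mathfrak p}$ then satisfies $T(v)\in\CC v^2$ for all $v$. Testing this on two basis vectors and their sum gives $T=0$.

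Thus $R'X=MX+\nu(X)H$ on $\mathfrak p$, with $M\in\mathrm{End}\,\mathfrak p$ and $\nu\in\mathfrak p^*$. For $X,Y\in\mathfrak p$ we find
$$
R'([R'X,Y]+[X,R'Y])=\nu(X)MY-\nu(Y)MX=[R'X,R'Y].
$$
So $B_R$ vanishes on every conjugate of $\mathfrak p$. By (\ref{chi}), $\chi=0$, and hence $\omega=0$. This is a contradiction.

\medskip
{\it Step 4. $\chi=0$.} For $A=\CC$, the argument of the previous subsection, applied to $\gamma$ itself, gives $\gamma=0$. So $\fU=\fa[t]$. By Step 3 and (\ref{xi}), the assignment $X\mapsto\eta_X$, $Xt\mapsto\xi_X$ extends to a homomorphism $\Theta$ from $\fa[t]$ to vector fields on $G\times\CC$. The identity $[D,\Theta(x)]=\Theta(\partial_tx)$ holds on generators, and hence for all $x$.

Suppose $\chi\ne0$. Then the fields $\Theta(x)$ span the tangent space at $o=(1,0)$. The stabilizer of $o$ is a subalgebra of codimension $d+1$. Lemma \ref{hank}, applied to a basis of its annihilator, shows that it contains $p\,\fa[t]$ for some monic $p$.

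For $x$ in this ideal, $\Theta(x)$ and all its iterated commutators with the fields $\Theta(y)$ vanish at $o$. These fields contain a local frame, so the Taylor series of $\Theta(x)$ is zero. Thus $\Theta(Xp)=0$ for all $X$. Applying $\mathrm{ad}\,D$ exactly $\deg p$ times gives $\eta_X=0$, which is false. Hence $\chi=0$, and (\ref{chi}) reduces to (\ref{weak}). This completes the proof of Theorem \ref{main}. \eop

{\it Remark 2.} The theorem fails in rank one. Every operator on $so(3)$ satisfies (\ref{weak}), because $\cK=0$. Take $R=\mathrm{diag}(r_1,r_2,r_3)$ in the standard basis, which gives the Euler top. Then $Ne_3=(r_3r_1+r_3r_2-r_1r_2)e_3$, and cyclically. Substitution gives
$$
Q(R,N)(e_1,e_2)+Q(R,N)(e_2,e_1)=2(r_1-r_2)(r_2-r_3)(r_3-r_1)e_3 .
$$
A factorization would make $Q(R,N)(X,Y)=R_3[X,Y]$ skew-symmetric. So none exists when the $r_i$ are distinct.

{\it Remark 3.} For $\g=\fa$, condition $(v)$ implies that all the flows (\ref{lax}) are solved by factorization in a finite-dimensional Lie group with Lie algebra $\mathcal G_p$. Put $X_0=\nabla I(L_0)$. For small $\tau$ write $\exp(\tau X_0t)=w^{-1}g$, with $w$ and $g$ in the local subgroups of $W$ and $\g$. Then $\dot gg^{-1}-X_0^g\,t\in W$, so $\dot gg^{-1}=R(X_0^g)$. Hence $L=\mathrm{Ad}_gL_0$ solves (\ref{lax}).

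\section{Commuting hamiltonians and negative flows}
\subsection{Hamiltonians on $\g^*$ and its extensions}
Let $W$ be the factorization provided by Theorem \ref{main}. The results of this subsection also hold for any factorization of $\g[t]$ with $\g$ finite-dimensional. Equip $\g[t]$ with the bracket
$$
[x,y]_\rho=[\rho x,y]+[x,\rho y]-[x,y].
$$
This makes it the algebra $\g\ominus W$, the direct sum in which the bracket of $W$ changes sign.

A point $\cL$ of the dual space is a series $L(z)=\sum_{k\ge0}L_kz^{-k-1}$ with $L_k\in\g^*$, where $\cL(Xt^k)=\langle L_k,X\rangle$. For an ideal $J$ of $W$, the annihilator $J^\perp$ is a Poisson subspace. It is dual to the extension $\g\ominus W/J$. Put $R(z)=\sum_{k\ge0}R_kz^{-k-1}$. For $J=W$ we obtain $\g^*$ with its original Lie--Poisson bracket, and $L(z)=R(z)^*L$.

\begin{teo}\label{ham}
Let $I,I'$ be polynomial Casimir functions of $\g$. Put $F=I(L(z))$, $F'=I'(L(w))$, $X=\nabla I(L(z))$ and $Y=\nabla I'(L(w))$. On every $(\g\ominus W/J)^*$ the following hold as identities of formal series.

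(i) $\{F,F'\}=0$.

(ii) The flow $\partial_F=\{\,\cdot\,,F\}$ has the Lax form
$$\partial_FL(w)=ad^*_{M}L(w),\qquad M=R(z)X-\frac{X}{z-w}.$$

(iii) The $\g$-valued series $U=R(z)X$ and $V=R(w)Y$ satisfy
$$\partial_{F'}U-\partial_FV+[U,V]=0.$$
\end{teo}

{\it Proof.} We use the convention $\langle ad^*_ML,Z\rangle=\langle L,[Z,M]\rangle$. We may divide by $z-w$, since it is not a zero divisor in the ring of series.

The gradient of $F$ is $X/(z-t)$. Because $ad^*_XL(z)=0$, we have $\cL([\g,\nabla F])=0$. Hence
$$\partial_F\cL(y)=\cL([y,\nabla F]_\rho)=\cL([y,R(z)X-\nabla F]).$$
Take $y=Z/(w-t)$ and use
\begin{equation}\label{pf}
\frac1{(z-t)(w-t)}=\frac1{z-w}\Bigl(\frac1{w-t}-\frac1{z-t}\Bigr).
\end{equation}
The term containing $L(z)$ vanishes, and we obtain $(ii)$. Item $(i)$ follows because $I'$ is invariant.

By $(ii)$ and equivariance,
$$\partial_FY=\Bigl[U-\frac X{z-w},Y\Bigr],\qquad\partial_{F'}X=\Bigl[V+\frac Y{z-w},X\Bigr].$$
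Therefore
$$
\partial_FV-\partial_{F'}U-[U,V]=Q(R(z),R(w))(X,Y)-\frac{R(w)-R(z)}{z-w}[X,Y].
$$
The right-hand side vanishes by (\ref{rho}) and (\ref{pf}). \eop

Suppose that $p$ has constant coefficients and simple roots $z_1,\dots,z_m$. Then $\mathcal G_p=\g^{\oplus m}$, and $\rho(X_1,\dots,X_m)=\sum\rho_iX_i$ for certain operators $\rho_i$ on $\g$. For $J\supset p\,\g[t]$, a point of $J^\perp$ has the form
$$
L(z)=\sum_{i=1}^m\frac{L^{(i)}}{z-z_i},\qquad L^{(i)}=\rho_i^*L+c_i,
$$
where $L\in\g^*$ and $(c_1,\dots,c_m)$ annihilates $\g+J$.

\begin{nas}\label{sets}
The $m$ sets of functions $I(\rho_i^*L+c_i)$ commute on $(\g\ominus W/J)^*$, within each set and between the sets. Along their flows, any two of the elements $\rho_i\nabla I(\rho_i^*L+c_i)$ satisfy the zero-curvature equation in $\g$.
\end{nas}

{\it Proof.} We may assume $I$ homogeneous of degree $k\ge1$. On $\mathcal G_p^*$, the series $I(L(z))$ is a proper rational function with denominator $p^k$. Its coefficient of $(z-z_i)^{-k}$ is $I(L^{(i)})$. This is therefore a fixed linear combination of its coefficients at infinity. Modulo $p\,\g[t]\subset\ker\rho$, the gradient of that combination is $\nabla I(L^{(i)})$ placed in the $i$-th summand. Now apply Theorem \ref{ham}. \eop

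{\it Remark 4.} For $p=t^2-1$ we have $\rho_1=\frac12R_+$ and $\rho_2=-\frac12R_-$. Corollary \ref{sets} then gives the two sets of hamiltonians and the $U$-$V$ pairs of \cite{DS}. In general, $J=W$ gives commuting functions on $\g^*$, and $J=[W,W]+p\,\g[t]$ gives constant shifts of the argument. Each pair of distinct indices plays the part of a positive and a negative flow.

The calculation in Theorem \ref{ham} is the usual one for $R$-matrices and Gaudin systems \cite{ST}, \cite{RST}. For the double, the involutivity of the whole pencil appears in \cite{BA}. The new point is that equation (\ref{weak}) alone supplies $W$ and $R(z)$.

\subsection{Examples}
{\it Example 1.} Let $m\ge3$, and let $n>k\ge1$ satisfy $n^2+k^2-mnk=1$. For instance, $(k,n)$ can be $(1,m)$ or $(m,m^2-1)$. Such pairs are real Schur roots of the quiver with $m$ parallel arrows \cite{Kac}. Thus for generic injective maps $\phi_1,\dots,\phi_m:\CC^k\to\CC^n$, the equations $U\phi_i=\phi_iV$ have only scalar solutions.

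Counting dimensions, we see that the map
$$
sl(n)\oplus gl(k)\to\mathrm{Hom}(\CC^k,\CC^n)^m,\qquad(U,V)\mapsto(U\phi_i-\phi_iV)_i
$$
is bijective. It follows that the subalgebra
$$
\overline W=\{(X_1,\dots,X_m):\ X_i\phi_i=\phi_iV\text{ for some }V\text{ and all }i\}
$$
of $sl(n)^{\oplus m}$ is complementary to the diagonal. For distinct $z_1,\dots,z_m$ it induces a weak $R$-operator. Explicitly, $RX$ is the unique traceless matrix such that, for some $V$,
$$(RX)\phi_i-\phi_iV=z_iX\phi_i,\qquad i=1,\dots,m.$$

If $(X,0,\dots,0)\in\overline W$, then $V=0$ and $X\phi_1=0$. The same holds for the other summands. So $\overline W$ contains no summand, and every polynomial $p$ in Theorem \ref{main}$(iv)$ vanishes at all the $z_i$. In particular $\deg p\ge m$.

This $R$ is not a Nijenhuis operator. Otherwise, by Remark 1 and uniqueness, $\overline W$ would be stable under multiplication by $t$. It would then be the sum of its intersections with the summands, so $V$ would always be zero. But every $V$ occurs, since $k<n$.

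Nor is $[RX,Y]+[X,RY]$ a Lie bracket. Its Jacobi identity says that the cyclic sum of $[N[X,Y],Z]$ vanishes \cite{ST}. By Lemma \ref{cyc} and (F1), $N$ would be a scalar $c$. Then $(t^2-c)\g\subset W$, and the argument of Proposition \ref{univ} gives $(t^2-c)\g[t]\subset W$. This contradicts $m\ge3$. The same reasoning applies to $\alpha R+\beta$ with $\alpha\ne0$, since this only changes the $z_i$.

\medskip
{\it Example 2.} For loop algebras the coefficients of $p$ may depend on $\lambda$. Let $\g=sl(n)\otimes A$ and fix $Z\in gl(n)\otimes A$. For $x=\sum X_kt^k$ put $x(Z)=\sum X_kZ^k$, and let $\rho(x)$ be the traceless part of $x(Z)$.

If $x(Z)$ and $y(Z)$ are scalar, then $[x,y](Z)=x(Z)y(Z)-y(Z)x(Z)=0$. So $\ker\rho$ is a factorization. It induces $RX=XZ-\frac1n\mathrm{tr}(XZ)$, and one may take $p=\det(t-Z(\lambda))$. The multiple consists of the $sl(n)$-valued functions on the spectral curve of $Z$. For the double, the corresponding curve is two disjoint copies of the punctured $\lambda$-line.

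\medskip
{\it Example 3.} Let $R$ be an operator on a loop algebra that equals $\mathrm{Id}$ on $\fa\lambda^j$ and $-\mathrm{Id}$ on $\fa\lambda^{-j}$ for all large $j$. The splittings used for the finite-component Toda field equations in \cite{DS} have this form. For large $i$ and $j$,
$$B_R(X\lambda^i,Y\lambda^{-j})=[X,Y]\lambda^{i-j}.$$
So (\ref{weak}) forces $N=\mathrm{Id}$. By Theorem \ref{main}, the modified Yang--Baxter equation assumed in \cite{DS} is necessary for zero curvature within this class.

\end{document}
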